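\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\newword}[1]{\textbf{\emph{#1}}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{conjecture}[thm]{Conjecture}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\title{A short proof of Stanley's conjecture for positroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Stanley conjectured that matroid $h$-vectors are pure $O$-sequences, and He, Lai and Oh confirmed this for positroids by studying families of paths in Le-diagrams. We give a simpler proof, which uses neither diagrams nor basis activities. Splitting a positroid along its first circuit produces a nested chain of positroids of smaller corank, and stacking their order ideals produces a pure order ideal.
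\end{abstract}

\maketitle

\section{Introduction}

The independent sets of a matroid form a simplicial complex, whose face numbers are encoded by the \newword{$h$-vector} of the matroid. In 1977, Stanley proposed the following constraint on these vectors.

\begin{conjecture}[\cite{Stanley}]\label{con:stanley}
For every matroid there is a pure order ideal of monomials whose degree sequence is the $h$-vector of the matroid.
\end{conjecture}

Among the known cases are cographic matroids (Merino \cite{Merino}), lattice path matroids (Schweig \cite{Schweig}), cotransversal matroids (Oh \cite{Oh13}), paving matroids (Merino, Noble, Ram\'irez-Ib\'a\~nez and Villarroel-Flores \cite{MNRV}), and matroids of rank $3$ (H\`a, Stokes and Zanello \cite{HSZ}) and rank $4$ (Klee and Samper \cite{KS}). More recently, Corry, Dochtermann, McClain, Perkinson and Yi \cite{CDMPY} used deletion and contraction to treat matroids with a cycle system, all of which are regular \cite{DHMOX}. Oh \cite{Oh26} extended their method to matroids for which certain auxiliary order ideals can be found.

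This note is about positroids, the matroids that index the cells of the totally nonnegative Grassmannian \cite{Postnikov}. Conjecture~\ref{con:stanley} was proved for them by He, Lai and Oh \cite{HLO}, and theirs is the only earlier proof we know of. They encode each basis by paths in a Le-diagram and turn it into a monomial by assigning its passive elements to these paths. They then check that this map has the right degrees and is injective, and they reroute paths, through a number of cases, to show that its image is a pure order ideal.

Here the monomials are given by a one-line recursion, so that there is automatically the right number in each degree. Positivity is used only to prove one exchange property (Lemma~\ref{lem:exchange}). This property makes the terms of the recursion nested, and the nesting gives both closure under division and purity.

Several ingredients are borrowed. The indexing of the variables and the running example come from \cite{HLO}. The recursion is an iterated deletion--contraction, a device applied to this conjecture in \cite{Merino,HSZ,CDMPY,Oh26}. The non-crossing property in Lemma~\ref{lem:noncrossing} is due to da Silva \cite{daSilva}. What we add is the choice of circuit to split along, and the nesting that results.

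\section{Preliminary}

We assume the basic notions of matroid theory, as in \cite{Oxley}. A matroid $\M$ on $[n]=\{1,\dots,n\}$ is identified with its set of bases, so $\M'\subseteq\M$ means that each basis of $\M'$ is a basis of $\M$. Braces around single elements are omitted. The \newword{canonical basis} $B_0$ of $\M$ consists of the elements $e$ that are not spanned by $[e-1]$. It is the unique basis $B$ that maximizes $|B\cap[i]|$ for all $i$ at once.

\subsection{Positroids}

A \newword{positroid} is the column matroid of a real $r\times n$ matrix of rank $r$ whose maximal minors $\Delta_I$ are all nonnegative. By \cite[Theorem~6.5]{Postnikov}, this agrees with the definition by Le-diagrams used in \cite{HLO}.

\begin{definition}
Two disjoint sets of integers \newword{cross} if there are $a<b<c<d$ with $a,c$ in one set and $b,d$ in the other. A matroid on a set of integers is \newword{non-crossing} if no circuit crosses a cocircuit disjoint from it. Equivalently, a circuit contained in a hyperplane $H$ never crosses the complement of $H$.
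\end{definition}

The next lemma is one direction of \cite[Chapter~4, Theorem~1.1]{daSilva}; see also \cite[Theorem~5.2]{ARW}. We include a proof for completeness. Its converse also holds \cite{daSilva,ARW}, but will not be needed.

\begin{lemma}\label{lem:noncrossing}
Every positroid is non-crossing.
\end{lemma}

\begin{proof}
Suppose that a circuit $Z$ in a hyperplane $H$ crosses $[n]\setminus H$ at $a<b<c<d$, and let $y,z$ be the two of these elements that lie in $Z$. Extend $Z\setminus y$ to a basis $S\cup z$ of $H$, where $z\notin S$. Then $S\cup y$ is also a basis of $H$. In the Pl\"ucker relation
\[
\Delta_{Sac}\Delta_{Sbd}=\Delta_{Sab}\Delta_{Scd}+\Delta_{Sad}\Delta_{Sbc},
\]
each index set on the right is a basis of $H$ together with an element outside $H$, so the right side is positive. But the left side has the factor $\Delta_{Syz}=0$.
\end{proof}

\begin{remark}\label{rem:minors}
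Minors of a non-crossing matroid $\M$ are non-crossing. Indeed, a circuit of $\M/X\setminus Y$ has the form $Z\setminus X$ for a circuit $Z$ of $\M$ avoiding $Y$, and a cocircuit has the form $D\setminus Y$ for a cocircuit $D$ of $\M$ avoiding $X$. If $Z\setminus X$ and $D\setminus Y$ are disjoint, then so are $Z$ and $D$. Inserting a coloop at any position also preserves the property, since it creates no circuit and only a one-element cocircuit.
\end{remark}

\subsection{The $h$-vector}

The $h$-vector $(h_0,\dots,h_r)$ of a matroid $\M$ of rank $r$ is defined by
\begin{equation}\label{eq:h}
h(\M;t)=\sum_{i}h_it^i=\sum_{I\text{ independent}}t^{|I|}(1-t)^{r-|I|}.
\end{equation}
(The description by passive elements in \cite{HLO} is equivalent to this one; see \cite{Bjorner}.) Adding a coloop multiplies the right side by $t+(1-t)$, so it leaves $h(\M;t)$ unchanged.

Our running example is the positroid whose bases are all $3$-subsets of $[5]$ other than $123$. It has $B_0=124$ and $h$-vector $(1,2,3,3)$.

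\subsection{Order ideals and pure $O$-sequences}

A finite set of monomials is an \newword{order ideal} if it is closed under taking divisors. It is \newword{pure} if its maximal elements under divisibility share a common degree. Its \newword{degree sequence} lists the number of its monomials of degree $0,1,2,\dots$, and a \newword{pure $O$-sequence} is the degree sequence of a pure order ideal. Trailing zeros are ignored.

\section{The main result}

We first attach to every matroid $\M$ on $[n]$ a set of monomials $\Gamma(\M)$ whose degree sequence is the $h$-vector. We then show that $\Gamma(\M)$ is a pure order ideal when $\M$ is non-crossing. Loops and coloops are allowed. All inductions are on the corank $n-|B_0|$, starting from the case $B_0=[n]$.

Suppose that $B_0\neq[n]$, and let $k$ be the least element outside $B_0$. Then $[k-1]$ is independent and $[k]$ is dependent, so $[k]$ contains exactly one circuit
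\[
C=\{c_0,c_1,\dots,c_m\},\qquad k=c_0>c_1>\dots>c_m.
\]
We call $C$ the \newword{first circuit} of $\M$. Every basis misses some element of $C$. We sort the bases by the largest element of $C$ that they miss, and then add that element: for $c\in C$, let
\[
\M_c=\{B\cup c \;:\; B\in\M,\ \max(C\setminus B)=c\}.
\]

\begin{lemma}\label{lem:split}
Each $\M_c$ is a matroid on $[n]$ with canonical basis $B_0\cup k$, and it is non-crossing if $\M$ is. Moreover,
\[
h(\M;t)=\sum_{j=0}^m t^j\,h(\M_{c_j};t).
\]
\end{lemma}

\begin{proof}
The condition $\max(C\setminus B)=c_j$ says that $B$ contains $c_0,\dots,c_{j-1}$ and avoids $c_j$. Since $C$ is the unique circuit in $B_0\cup k$, the set $(B_0\cup k)\setminus c_j$ is such a basis. Hence the minor $\N_j=\M/\{c_0,\dots,c_{j-1}\}\setminus c_j$ has rank $r-j$, and $\M_{c_j}$ is $\N_j$ with $c_0,\dots,c_j$ put back as coloops. So $\M_{c_j}$ is a matroid, and Remark~\ref{rem:minors} applies to it. Its basis $B_0\cup k$ is canonical, because it contains $[k]$, and for $i\geq k$ and $B\in\M$ we have $|(B\cup c_j)\cap[i]|\leq|B_0\cap[i]|+1=|(B_0\cup k)\cap[i]|$.

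The independent sets $I$ of $\M$ with $\max(C\setminus I)=c_j$ are obtained by adding $c_0,\dots,c_{j-1}$ to the independent sets of $\N_j$. Their contribution to \eqref{eq:h} is therefore $t^jh(\N_j;t)=t^jh(\M_{c_j};t)$.
\end{proof}

Now put $\Gamma(\M)=\{1\}$ if $B_0=[n]$, and otherwise
\begin{equation}\label{eq:gamma}
\Gamma(\M)=\bigcup_{j=0}^m x_k^j\,\Gamma(\M_{c_j}).
\end{equation}
By induction, $\Gamma(\M)$ involves only the variables $x_e$ with $e\notin B_0$. In particular $x_k$ does not occur in $\Gamma(\M_{c_j})$, so the union is disjoint. Comparing \eqref{eq:gamma} with Lemma~\ref{lem:split} gives the following.

\begin{corollary}\label{cor:count}
The degree sequence of $\Gamma(\M)$ is the $h$-vector of $\M$.
\end{corollary}

In the running example $k=3$ and $C=\{3,2,1\}$, and we find
\begin{align*}
\M_3&=\{1234,1235,2345,1345\}, & \Gamma(\M_3)&=\{1,x_5,x_5^2,x_5^3\},\\
\M_2&=\{1234,1235,2345\}, & \Gamma(\M_2)&=\{1,x_5,x_5^2\},\\
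\M_1&=\{1234,1235\}, & \Gamma(\M_1)&=\{1,x_5\}.
\end{align*}
These three matroids are nested. The reason is the following exchange property.

\begin{lemma}\label{lem:exchange}
Let $\M$ be non-crossing, let $B\in\M$, and let $b=\max([k]\setminus B)$. Then
\begin{enumerate}
\item[(a)] $b\in C$;
\item[(b)] $(B\cup b)\setminus c\in\M$ for every $c\in C$ with $c\geq b$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Suppose that $b\notin C$. Then $b<k$, so $b\in B_0$. The hyperplane $H$ spanned by $B_0\setminus b$ contains $C\setminus k$, hence $C$, hence all of $[k]\setminus b$. Choose $a\in C\setminus B$ and $d\in B\setminus H$. Then $a<b<k<d$, so $C$ crosses the complement of $H$, a contradiction.

(b) We may assume that $c>b$, so that $c\in B$. If $(B\cup b)\setminus c$ is not a basis, then the hyperplane $H$ spanned by $B\setminus c$ contains a circuit $Z$ through $b$. Since $[k-1]$ is independent, $Z$ has an element $d\geq k$, and $d>c$ because $c\notin H$. Since $C\setminus c$ spans $c$, some $a\in C\setminus c$ lies outside $H$, and $a<b$ because $H$ contains $\{b,b+1,\dots,k\}\setminus c$. Then $a<b<c<d$, so $Z$ crosses the complement of $H$, a contradiction.
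\end{proof}

\begin{lemma}\label{lem:nested}
Let $\M'\subseteq\M$ be non-crossing matroids on $[n]$ with the same canonical basis $B_0$.
\begin{enumerate}
\item[(a)] Suppose that $B_0\neq[n]$, and let $C'$ and $C$ be their first circuits. If $b\in C'$, $c\in C$ and $b\leq c$, then $\M'_b\subseteq\M_c$.
\item[(b)] $\Gamma(\M')\subseteq\Gamma(\M)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $B\in\M'$ with $\max(C'\setminus B)=b$. Lemma~\ref{lem:exchange}(a), applied to $\M'$, shows that $b=\max([k]\setminus B)$. Lemma~\ref{lem:exchange}(b), applied to $\M$, then shows that $B'=(B\cup b)\setminus c$ is a basis of $\M$. As $\max(C\setminus B')=c$, we get $B\cup b=B'\cup c\in\M_c$.

(b) This is trivial if $B_0=[n]$. Otherwise $C$ is dependent in $\M$, hence in $\M'$, so $C'\subseteq C$. Writing $C'=\{c'_0>\dots>c'_{m'}\}$, we thus have $m'\leq m$ and $c'_j\leq c_j$ for $j\leq m'$. By (a), $\M'_{c'_j}\subseteq\M_{c_j}$. Both are non-crossing with canonical basis $B_0\cup k$, so $\Gamma(\M'_{c'_j})\subseteq\Gamma(\M_{c_j})$ by induction. Now apply \eqref{eq:gamma}.
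\end{proof}

Taking $\M'=\M$ in part (a), we see that every non-crossing matroid with $B_0\neq[n]$ satisfies
\begin{equation}\label{eq:chain}
\M_{c_0}\supseteq\M_{c_1}\supseteq\dots\supseteq\M_{c_m}.
\end{equation}

For purity we need to know in which degree the maximal monomials should lie. Let $\rho(\M)$ be the rank of $\M$ minus its number of coloops.

\begin{lemma}\label{lem:top}
Let $\M$ be non-crossing. If $j=m$ or $\M_{c_j}\neq\M_{c_{j+1}}$, then $\rho(\M_{c_j})=\rho(\M)-j$.
\end{lemma}

\begin{proof}
The rank of $\M_{c_j}$ is one more than that of $\M$. Its coloops include those of $\M$ and the $j+1$ further elements $c_0,\dots,c_j$. We suppose that it has yet another coloop $e$, and deduce that $j<m$ and $\M_{c_j}=\M_{c_{j+1}}$.

Take any $A\in\M_{c_j}$, so that $B=A\setminus c_j$ is a basis of $\M$ containing $e$. Since $e$ is not a coloop of $\M$, there is $f\notin B$ with $B'=(B\setminus e)\cup f\in\M$. If $f\neq c_j$, then $B'\cup c_j$ is a basis of $\M_{c_j}$ avoiding $e$, which is impossible. So $B'=A\setminus e$. This basis contains $c_0,\dots,c_j$, so $\max(C\setminus B')=c_l$ for some $l>j$. By \eqref{eq:chain},
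\[
B'\cup c_l\in\M_{c_l}\subseteq\M_{c_{j+1}}\subseteq\M_{c_j}.
\]
Hence $B'\cup c_l$ contains the coloop $e$, and so it equals $A$. Thus $A\in\M_{c_{j+1}}$.
\end{proof}

\begin{proposition}\label{prop:pure}
If $\M$ is non-crossing, then $\Gamma(\M)$ is an order ideal, and all its maximal monomials have degree $\rho(\M)$.
\end{proposition}

\begin{proof}
If $B_0=[n]$, then $\Gamma(\M)=\{1\}$ and $\rho(\M)=0$. Otherwise the statement holds for each $\M_{c_j}$ by induction. By \eqref{eq:chain} and Lemma~\ref{lem:nested}(b),
\[
\Gamma(\M_{c_0})\supseteq\Gamma(\M_{c_1})\supseteq\dots\supseteq\Gamma(\M_{c_m})
\]
is a decreasing chain of order ideals, so the union \eqref{eq:gamma} is an order ideal.

Let $x_k^ju$ be maximal in $\Gamma(\M)$, with $u\in\Gamma(\M_{c_j})$. Then $u$ is maximal in $\Gamma(\M_{c_j})$, so it has degree $\rho(\M_{c_j})$. Also $x_k^{j+1}u\notin\Gamma(\M)$, so $j=m$ or $\M_{c_j}\neq\M_{c_{j+1}}$. By Lemma~\ref{lem:top}, the degree of $x_k^ju$ is $\rho(\M)$.
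\end{proof}

Lemma~\ref{lem:noncrossing}, Corollary~\ref{cor:count} and Proposition~\ref{prop:pure} together give the theorem of He, Lai and Oh.

\begin{corollary}
Every positroid has a pure $O$-sequence as its $h$-vector.
\end{corollary}

In the running example, $\Gamma(\M)=\Gamma(\M_3)\cup x_3\Gamma(\M_2)\cup x_3^2\Gamma(\M_1)$ has maximal monomials $x_5^3$, $x_3x_5^2$ and $x_3^2x_5$. This is the same order ideal that \cite{HLO} obtains for this positroid.

\begin{remark}
The argument also proves, for positroids, Chari's strengthening \cite{Chari} of Conjecture~\ref{con:stanley}, whose lattice path case is in \cite{AGY}. It asks that the order ideal have an \newword{$M$-shelling}: an ordered partition into divisibility intervals $[u,v]$, with each $v$ maximal, such that every initial union of the intervals is an order ideal. To build one for $\Gamma(\M)$, cut $0,\dots,m$ into maximal runs $p,\dots,q$ on which $\M_{c_j}$ is constant. For each run in increasing order, list the intervals $[x_k^pu,x_k^qv]$, where $[u,v]$ goes through an $M$-shelling of $\Gamma(\M_{c_q})$ given by induction. These intervals partition $\Gamma(\M)$. Each $x_k^qv$ has degree $\rho(\M)$ by Lemma~\ref{lem:top}, and the initial unions are order ideals because the $\Gamma(\M_{c_j})$ decrease.
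\end{remark}

\end{document}
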